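\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eproof}{\hfill$\blacksquare$}

\begin{document}

\title{A Short Proof of the Fragility of Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson, Malladi, and McAdams (2026) show that a Bayesian who is slightly unsure how messages mutate learns nothing from long chains of relay, however many chains there are. We prove their theorem in a few lines. An observer who is told the exact probability that a message reads 1 is at least as well informed as any such learner, and that observer's posterior is an explicit ratio that converges to the prior.
\end{abstract}

\section{Introduction}

We give a short proof that uncertainty about noise defeats learning by word of mouth. The result is the main theorem (Proposition 1) of \citet{jmm2026}, henceforth JMM.

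A binary fact travels down many independent chains of people, each of whom may drop the message or flip it. A learner who knows the relative rates of the two kinds of flips can recover the fact from enough chains. A learner who has only a prior density over those relative rates is left with the prior belief as the chains lengthen, however fast their number grows.

For example, suppose that about 60 percent of the rumors reaching a commuter say that a bridge is about to close. More rumors can make this figure more precise, but that is all they can do. So imagine telling the commuter the exact figure. It can be explained by a real closure and one tendency to exaggerate, or by no closure and a slightly stronger tendency. With long chains the two tendencies are almost equal, and so almost equally plausible. Even the exact figure then barely moves the commuter's belief, and a sample of rumors cannot move it more on average.

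This is the whole argument for the impossibility result. Its advantage is that the number of chains disappears at the first step. JMM instead write the posterior in terms of two integrals of binomial likelihoods. They locate the maximizer of each likelihood, restrict the integrals to neighborhoods of these random points using a concentration lemma whose proof they omit, and match the neighborhoods by a change of variables. Our proof of the theorem needs none of these steps, and it uses no result from their paper.

\subsection{Related Literature}

The model and the theorem are due to JMM, who build on \citet{jmm2020}. Their argument is the closest to ours, and we know of no shorter proof. Their Section 3.4 considers a learner with infinitely many chains, explicitly as a heuristic, and their proof notes that changing the state amounts to a small shift in the relative mutation rate. Our contribution is to use that learner as a bound on all the others, which turns the heuristic into a proof.

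The tools are standard. \citet{acy2016} express the limiting posterior under an uncertain signal distribution through a ratio of densities at the long-run frequency, and formula (\ref{eq:beta}) below is of that kind. That data affect beliefs only through the identified parameter is a familiar principle of Bayesian econometrics \citep[see][]{poirier1998}. Our comparison of the two learners is the easy direction of the comparison of experiments in \citet{blackwell1953}. Describing a noisy step as either copying or overwriting a message is common in work on broadcasting on trees \citep[e.g.,][]{ekps2000}.

\section{The Model of Noisy Relay}\label{sec:model}

The state $\omega\in\{0,1\}$ equals 1 with prior probability $\theta\in(0,1)$.

There are $n$ chains, each of which starts with the message $\omega$ and relays it $T\geq 1$ times. At each step the message is passed on with a known probability $p\in(0,1]$, and otherwise it becomes null for good. When passed on, a 0 turns into a 1 with probability $\mu_{01}$, and a 1 turns into a 0 with probability $\mu_{10}$. These rates lie in $[0,1/2)$ and are not both zero. We describe them by
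\[
M=1-\mu_{01}-\mu_{10}\in(0,1)
\qquad\text{and}\qquad
\rho=\frac{\mu_{01}}{\mu_{01}+\mu_{10}}.
\]

The rates are drawn once from the learner's prior, independently of $\omega$. Given the state and the rates, the chains are independent. The learner knows $n$ and $T$, sees the vector $I$ of final messages, and forms the posterior
\[
b(n,T)=\Pr(\omega=1\mid I).
\]

JMM's proof treats $M$ as a known constant, and the reader may do the same. At no extra cost, Proposition \ref{prop:main} also allows $M$ to be unknown. In that case ``the prior on $\rho$'' means its conditional prior given $M$, which may vary with $M$.

\section{Learning from Relayed Messages}

All proofs are in the Appendix.

\subsection{The Message at the End of One Chain}

The state and the mutation rates affect what the learner hears only through a single number.

\begin{lemma}\label{lem:chain}
Given the state and the rates, a final message is non-null with probability $p^T$, and a non-null final message equals 1 with probability
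\[
q_T=M^T\omega+(1-M^T)\rho .
\]
\end{lemma}

The weight $M^T$ is the chance that the original message gets through without being overwritten by noise.

\subsection{Learning with Known and with Uncertain Mutation Rates}

We can now state JMM's theorem.

\begin{proposition}\label{prop:main}\
\begin{enumerate}
\item Suppose that $\rho$ is known. For every $T$ and $\varepsilon>0$ there is an $n(\varepsilon,T)$ such that $\Pr(|b(n,T)-\omega|<\varepsilon)>1-\varepsilon$ for all $n\geq n(\varepsilon,T)$.
\item Suppose that the prior on $\rho$ has a density $f$ that is continuous and strictly positive on a connected support. Then
\[
\sup_n\ \E\,|b(n,T)-\theta|\to 0\qquad\text{as }T\to\infty .
\]
In particular, $b(n(T),T)\to\theta$ in probability for every $n:\mathbb N\to\mathbb N$.
\end{enumerate}
\end{proposition}

Both parts come from asking what $q_T$ reveals. When $\rho$ is known, it reveals the state, because the state determines on which side of $\rho$ it falls. When $\rho$ has a density, it reveals almost nothing, because in both states $q_T$ is a slight perturbation of $\rho$.

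\subsection{The Most That Can Be Learned at a Given Distance}

The bound in our proof is attained as the number of chains grows. This gives an exact formula, and it removes the regularity conditions on $f$. Throughout, we set $f$ to zero off its support.

\begin{corollary}\label{cor:exact}
Let $M$ be known, let $\rho$ have any density $f$, and put $\delta_T=M^T/(1-M^T)$. Then
\[
\sup_n\ \E\,|b(n,T)-\theta|=\theta(1-\theta)\int_{\mathbb R}|f(r-\delta_T)-f(r)|\,dr ,
\]
and this tends to 0 as $T\to\infty$.
\end{corollary}

For a uniform prior on an interval of width $w$, the right side equals $2\theta(1-\theta)\min\{1,\delta_T/w\}$. Enough chains therefore reveal the state as long as $\delta_T\geq w$, and at greater distances what can be learned decays geometrically.\footnote{Having no atoms is not a substitute for having a density, although the earlier statement in \citet[Proposition 1]{jmm2020} asks only for an atomless prior with convex support. Take such a prior that is concentrated on a Borel set $N$ of Lebesgue measure zero. By Fubini's theorem, $\Pr(\rho+\delta\in N)=0$ for almost every $\delta$. So for almost every $M\in(1/2,1)$ this holds at every $\delta_T$. Then, almost surely, $q_T/(1-M^T)=\rho+\omega\delta_T$ lies in $N$ exactly when $\omega=0$, and enough chains reveal the state at every distance.}

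\subsection{Fixing the True Mutation Rates}

The probabilities in Proposition \ref{prop:main} are taken under the learner's prior. JMM's proof proceeds by conditioning on a true value of $\rho$ in the interior of the support. So that nothing in their argument is lost, we also give a short proof of that conditional statement. It is not needed for Proposition \ref{prop:main}.

\begin{proposition}\label{prop:fixed}
Let $M$ be known, and let $f$ be continuous and strictly positive on its support $[l,h]$. Suppose that messages are generated by a fixed state and a fixed $\rho^*\in(l,h)$. Then $b(n(T),T)\to\theta$ in probability for every $n:\mathbb N\to\mathbb N$.
\end{proposition}

\section{Concluding Remarks}

Any number of chains can at best reveal one frequency, so it is enough to ask what that frequency says about the state. Like JMM's theorem, our results assume that the chance of passing a message on does not depend on its content. When it does, the number of surviving messages is a second source of information. JMM discuss that case separately, and we make no claim about it.

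\section*{Appendix A: Proof of the Theorem}

\noindent{\bf Proof of Lemma \ref{lem:chain}:}
Dropping is independent of content, so a message survives with probability $p^T$. Since $\mu_{01}=(1-M)\rho$ and $\mu_{10}=(1-M)(1-\rho)$, passing a message on amounts to copying it with probability $M$, and otherwise overwriting it with a fresh bit that equals 1 with probability $\rho$. With probability $M^T$ a surviving message is never overwritten and equals $\omega$. Otherwise it equals the last fresh bit.\eproof

\bigskip
\noindent{\bf Proof of Proposition \ref{prop:main}, Part 1:}
Swapping the labels 0 and 1 if necessary, assume that $\rho<1$. Let $k$ be the number of 1s received. Guess $\hat\omega=1$ if $k/n>p^T\rho$, and $\hat\omega=0$ otherwise.

By the law of large numbers, $k/n\to p^Tq_T$ almost surely as $n\to\infty$. The difference $q_T-\rho=M^T(\omega-\rho)$ is positive if $\omega=1$ and negative if $\omega=0<\rho$. In the remaining case, $\omega=\rho=0$, we have $k=0$. Hence $\Pr(\hat\omega\neq\omega)\to0$. The posterior mean minimizes mean squared error, so
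\[
\E\,(b(n,T)-\omega)^2\leq\E\,(\hat\omega-\omega)^2=\Pr(\hat\omega\neq\omega)\to0 .
\]
Markov's inequality gives the claim.\eproof

\bigskip
\noindent{\bf Proof of Proposition \ref{prop:main}, Part 2:}
Consider an observer who is told $q_T$ and $M$. Given $M$ and $\omega=j$, the variable $q_T$ is an affine function of $\rho$, with density
\begin{equation}\label{eq:g}
g_j(x)=\frac{1}{1-M^T}\,f\!\left(\frac{x-jM^T}{1-M^T}\right).
\end{equation}
By Bayes' rule, the observer's posterior is
\begin{equation}\label{eq:beta}
\beta_T=\Pr(\omega=1\mid q_T,M)=\frac{\theta g_1(q_T)}{\theta g_1(q_T)+(1-\theta)g_0(q_T)} .
\end{equation}
As $T\to\infty$, we have $M^T\to0$ and $q_T\to\rho$. Almost surely $\rho$ is interior to the support, so $g_0(q_T)$ and $g_1(q_T)$ both tend to $f(\rho)>0$. Thus $\beta_T\to\theta$ almost surely.\footnote{The same argument covers priors under which $M$ is a continuously differentiable function of $\rho$ on a compact support, with values in $(0,1)$, as when one mutation rate is known and positive. Tell the observer only $q_T$. In each state the map $\rho\mapsto q_T$ converges uniformly to the identity, and its derivative converges uniformly to 1. By the change-of-variables formula, the two densities of $q_T$ again satisfy $g_j(q_T)\to f(\rho)$ almost surely.}

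By Lemma \ref{lem:chain}, the messages $I$ are independent of $\omega$ given $(q_T,M)$. So $b(n,T)=\E[\beta_T\mid I]$ by iterated expectations, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E\,|b(n,T)-\theta|\leq\E\,|\beta_T-\theta| .
\end{equation}
The right side does not involve $n$, and it tends to 0 by bounded convergence.\eproof

\section*{Appendix B: Proofs of the Supplementary Results}

\noindent{\bf Proof of Corollary \ref{cor:exact}:}
Formulas (\ref{eq:g})--(\ref{eq:jensen}) hold for any density. The denominator in (\ref{eq:beta}) is the density of $q_T$, so
\[
\E\,|\beta_T-\theta|=\theta(1-\theta)\int|g_1(x)-g_0(x)|\,dx .
\]
Substituting $x=(1-M^T)r$ gives the stated integral. It tends to 0 because translation is continuous in $L^1(\mathbb R)$.

To see that (\ref{eq:jensen}) is tight, fix $T$ and take an infinite sequence of chains. Their messages determine $q_T=\lim_n k/(np^T)$, and hence $\beta_T$. By L\'evy's upward theorem, $b(n,T)=\E[\beta_T\mid I]$ converges to $\beta_T$ in mean as $n\to\infty$.\eproof

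\bigskip
\noindent{\bf Proof of Proposition \ref{prop:fixed}:}
Condition on the number $m$ of non-null messages, whose distribution does not depend on $(\omega,\rho)$. The posterior $b$ depends only on $T$, $m$, and the number $k$ of 1s. It suffices to show that $b\to\theta$ in probability along every deterministic sequence $m=m(T)$, since the convergence is then uniform in $m$. Passing to subsequences, we may assume that $m$ is constant or tends to infinity.

Given $k$, let $U$ have the beta density proportional to $x^k(1-x)^{m-k}$ on $[0,1]$. With $g_j$ as in (\ref{eq:g}), Bayes' rule reads
\[
b=\frac{\theta A_1}{\theta A_1+(1-\theta)A_0},
\qquad\text{where } A_j=\E[g_j(U)\mid k].
\]
The functions $g_j$ are bounded by $\max f/(1-M)$. We show that $A_0$ and $A_1$ have the same positive limit.

If $m$ is constant, then $g_j(U)\to f(U)$ unless $U\in\{l,h\}$. By bounded convergence, $A_j\to\E[f(U)\mid k]>0$ for each of the finitely many values of $k$.

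If $m\to\infty$, then $k/m\to\rho^*$ in probability, since its mean is $q_T\to\rho^*$ and its variance is at most $1/m$. Given $k$, the variable $U$ has mean $(k+1)/(m+2)$ and variance at most $1/m$, so $U\to\rho^*$ in probability too. Hence $g_j(U)\to f(\rho^*)$ in probability and, being bounded, in mean. By Jensen's inequality, $A_j\to f(\rho^*)>0$ in mean.\eproof

\end{document}
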